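\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\begin{document}

\title{Online Circle Packing without Size Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study circles that arrive one by one and must be placed irrevocably in a unit
square. Fekete, von H\"oveling and Scheffer showed that this is possible whenever
their total area is at most $0.350389$, using infinitely many size classes,
nested lanes and an extensive case analysis. We give a short proof of their
theorem, with the slightly larger constant $0.112\,\pi>0.3518$. A single greedy
rule places circles of all sizes. Its analysis consists of two elementary lemmas
and three quadratic inequalities.

The same rule also improves their bound for $1\times b$ rectangles, and it is
worst-case optimal for $b\ge 2.02$.
\end{abstract}

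\section{Introduction}\label{sec:introduction}

The question of whether given circles fit into a given container arises in
cutting, loading and layout problems; Castillo, Kampas and
Pint\'er~\cite{Castillo} survey such applications. In the \emph{online} version,
each circle has to receive its final position before the next one is revealed.

For a square container, the decision problem is NP-hard even if all circles are
known in advance~\cite{DFL}. This motivates sufficient conditions that depend
only on the total area. The \emph{critical packing density} is the largest
fraction of the container's area up to which every input can be packed. Offline,
it equals $1/2$ for squares in a square, by a theorem of Moon and
Moser~\cite{MM}, and $\pi/(3+2\sqrt2)\approx0.5390$ for circles in a square, by a
theorem of Fekete, Morr and Scheffer~\cite{FMS}. Oh and Gilbert~\cite{OG} reach
the latter value for circles arriving one by one, but their algorithm may move
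circles that are already packed.

Less is known if nothing may be moved. For squares, work by Januszewski and
Lassak~\cite{JL} and by Fekete and Hoffmann~\cite{FH} led to the lower bound
$2/5$ of Brubach~\cite{Brubach}, which implies $\pi/10\approx0.3142$ for circles.
Fekete, von H\"oveling and Scheffer~\cite{FHS} raised the bound for circles to
$0.350389$. We know of no later improvement and of no other proof. Their
algorithm sorts the circles into infinitely many size classes with numerically
chosen thresholds. It covers the square by five lanes, fills these with three
different strategies, and inserts smaller lanes into the gaps. The analysis bounds
the density of several kinds of blocks and then treats six ways of running out of
space, with further subcases.

\subsection{Our Results}

We replace classes and lanes by one curve, the \emph{front}, which has slopes
between $-1$ and $1$ and separates the packed circles from the free space. Each
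circle is placed so that the area below the front grows as little as possible.
This rule yields the following two theorems.

\begin{theorem}\label{thm:rectangle}
For $b\ge1$, circles of total area at most $\min(0.4415\,b-0.1054,\ \pi/4)$ can
always be packed online into a $1\times b$ rectangle. For $b\ge2.02$, this bound
is best possible.
\end{theorem}

The corresponding bound in~\cite[Theorem~1]{FHS} is
$\min(0.528607\,b-0.457876,\ \pi/4)$, with optimality for $b\ge2.36$.
Theorem~\ref{thm:rectangle} is at least as strong for every $b\ge1$. Our second
theorem contains the main result of that paper~\cite[Theorem~2]{FHS}.

\begin{theorem}\label{thm:square}
Circles of total area at most $0.112\,\pi=0.35185\ldots$ can always be packed
online into the unit square.
\end{theorem}

The proofs rely on no earlier packing result, but several ingredients have
precedents. Lowest positions underlie the bottom-left rule of Baker, Coffman and
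Rivest~\cite{BCR}. Fekete, Kamphans and Schweer~\cite{FKS} analyze online strip
packing of squares by charging wasted area to enlarged copies of the items, and
Rasmussen~\cite{Rasmussen} maintains a virtual height profile above the actual
packing. Right triangles circumscribed about circles are central to~\cite{FMS}.
Letting the area of the last item pay for the unused strip at the top goes back
to~\cite{MM}.

Section~\ref{sec:algorithm} presents the algorithm, and
Section~\ref{sec:analysis} contains its complete analysis.

\section{Packing into a Rectangle and into the Unit Square}\label{sec:algorithm}

Both theorems use the same algorithm, \emph{Front Packing (FP)}. The container is
$[0,1]\times[0,b]$, with $b=1$ for the unit square. We call its vertical sides
\emph{walls}. Circles are closed disks and are allowed to touch.

\subsection{Preliminaries for the Algorithm}

A \emph{front} is a function $f\colon[0,1]\to[0,\infty)$ with
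$|f(s)-f(t)|\le|s-t|$ for all $s,t$. Its \emph{area} is $A(f):=\int_0^1f$. A
circle with center $(x,y)$ and radius $r$ is \emph{above} $f$ if
\[
  f(t)\le y-\sqrt{r^2-(t-x)^2}
\]
for all $t$ in the domain of $f$ with $|t-x|<r$. This definition also applies to
circles that cross a wall. The \emph{top} of the circle is $y+r$, and its
\emph{roof} is the function
\[
  h(t):=y+\min\bigl(r,\ \sqrt2\,r-|t-x|\bigr).
\]
The roof is formed by the three upper tangents of slopes $1$, $0$ and $-1$, so
the circle lies below it. The function $\max(f,h)$ is again a front. The
\emph{cost} of the position $(x,y)$ is $A(\max(f,h))-A(f)$, see
Fig.~\ref{fig:front} (left).

A position is \emph{feasible} if the circle is above $f$, lies between the walls,
and has top at most $b$. As $f\ge0$, such a circle lies in the container.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.65]
  \fill[blue!15] (2.214,1.2)--(3.414,2.4)--(4.408,2.4)--(6.551,0.258)
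     --(6.293,0)--(3.414,0)--cycle;
  \filldraw[fill=black!20] (1,1) circle (1);
  \filldraw[fill=black!20] (7.5,0.5) circle (0.5);
  \draw (3.911,1.2) circle (1.2);
  \draw (0,4)--(0,0)--(8,0)--(8,4);
  \draw[very thick] (0,1.414)--(0.586,2)--(1.414,2)--(3.414,0)--(6.293,0)
     --(7.293,1)--(7.707,1)--(8,0.707);
  \draw[thick,dashed] (2.214,1.2)--(3.414,2.4)--(4.408,2.4)--(6.551,0.258);
  \node at (1,2.45) {$f$};
  \node at (5.4,2.05) {$h$};
\end{tikzpicture}
\hspace{6mm}
\begin{tikzpicture}[scale=0.72]
  \fill[black!12] (0,-2.6)--(0,-2.35)--(1.6,-0.75)--(2.1,-1.25)--(2.5,-0.85)
     --(2.9,-1.25)--(3.4,-0.75)--(5,-2.35)--(5,-2.6)--cycle;
  \draw (0,1)--(0,-2.6)--(5,-2.6)--(5,1);
  \foreach \a/\c in {1.6/-0.75,2.1/-1.25,2.5/-0.85,2.9/-1.25,3.4/-0.75}
     \draw[gray] (\a,-2.6)--(\a,\c);
  \draw[very thick] (0,-2.35)--(1.6,-0.75)--(2.1,-1.25)--(2.5,-0.85)
     --(2.9,-1.25)--(3.4,-0.75)--(5,-2.35);
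  \draw[dotted,thick] (1,0) circle (1);
  \draw[thick] (1,0)--(4,0) node[right] {$y$};
  \draw[dashed] (0,-1.125)--(5,-1.125) node[right] {$y-\frac98$};
\end{tikzpicture}
\caption{(Left) A circle above the front $f$, and its roof $h$. The cost is the
shaded area between $f$ and $h$. (Right) Lemma~\ref{lem:front}: the front blocks
every unit circle centered on the horizontal segment. Here, there are four inner
and two outer pieces.}
\label{fig:front}
\end{figure}

\subsection{Front Packing (FP)}

FP starts with $f\equiv0$ and handles each arriving circle in two steps.
\begin{itemize}
  \item \textbf{Step (1):} Place the circle at a feasible position of minimum
  cost. If no position is feasible, report failure.
  \item \textbf{Step (2):} Replace $f$ by $\max(f,h)$, where $h$ is the roof of
  the circle.
\end{itemize}
The minimum exists, because the feasible positions form a compact set on which
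the cost is continuous. All packed circles lie below the current front, so a new
circle never overlaps them. At any time, $A(f)$ is the total cost of the packed
circles.

\section{Analysis of the Algorithm}\label{sec:analysis}

We first show that a front is high on average if it blocks a circle at all
positions of a given height. From this we derive bounds on both the top and the
cost of a lowest position. Theorems~\ref{thm:rectangle} and~\ref{thm:square} then
follow by adding up costs.

The front can be lowest next to the walls, which the center of a circle cannot
approach. To reduce this loss, we test positions in which a circle of radius $r$
crosses a wall by up to $er$, for a parameter $e\in[0,\frac13]$. The remaining
loss is measured by
\[
  w_e:=\frac{(7-6e)^2}{32}.
\]

\subsection{Analysis of the Front}

In this subsection, lengths are scaled so that the current circle has radius~$1$.
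The front is then defined on an interval $[0,L]$ with $L\ge2$; its slope bound is
not affected by scaling.

\begin{lemma}\label{lem:front}
Let $e\in[0,\frac13]$ and $p:=1-e$. Suppose that no unit circle with center in
$[p,L-p]\times\{y\}$ is above $f$. Then every interval $J\subseteq[0,L]$ of length
at least~$2$ satisfies
\[
  \int_J\bigl(y-\tfrac98-f\bigr)\le w_e .
\]
\end{lemma}

\begin{proof}
Let $d:=y-f$ and $\varphi:=d-\frac98$. The point of the front at $t\in[0,L]$
blocks the centers $(z,y)$ with $z$ in
\[
  I(t):=\Bigl\{z\ :\ |z-t|<1\ \text{ and }\ d(t)<\sqrt{1-(z-t)^2}\Bigr\}.
\]
This set is empty or an open interval with midpoint $t$. The Cauchy--Schwarz
inequality and the slope bound give, respectively,
\begin{align}
  d(t)+\kappa\,|z-t|&\le\sqrt{1+\kappa^2}
     &&\text{for } z\in I(t),\ \kappa\ge0,\label{eq:cs}\\
  \varphi(z)&\le d(t)+|z-t|-\tfrac98
     &&\text{for } z\in[0,L].\label{eq:slope}
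\end{align}

By assumption, the sets $I(t)$ cover $[p,L-p]$. Choose a minimal finite subcover
$I(t_1),\dots,I(t_n)$ with $t_1<\dots<t_n$. Each of these intervals meets
$[p,L-p]$. None contains another, so their left and right endpoints increase with
the index. Hence $p\in I(t_1)$, $L-p\in I(t_n)$, and consecutive intervals have a
common point $z_i\in[t_i,t_{i+1}]$. The points $t_i$ and $z_i$ cut $[0,L]$ into
the two \emph{outer pieces} $[0,t_1]$, $[t_n,L]$ and the \emph{inner pieces}
$[t_i,z_i]$, $[z_i,t_{i+1}]$, see Fig.~\ref{fig:front} (right).

\emph{Inner pieces.} An inner piece has endpoints $t$ and $z\in I(t)$, and thus a
length $m<1$. By \eqref{eq:slope}, and by \eqref{eq:cs} with $\kappa=\frac12$,
the integral of $\varphi$ over the piece is at most
\[
  m\bigl(d(t)+\tfrac m2-\tfrac98\bigr)
  \le m\bigl(\tfrac{\sqrt5}2-\tfrac98\bigr)\le0 .
\]
With $\kappa=1$, we get $\varphi\le\sqrt2-\frac98<0.3$ on the piece. So the
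integral over any subinterval of it is at most $0.3<\frac{25}{64}\le w_e/2$.

\emph{Outer pieces.} By symmetry, it suffices to treat $[0,t_1]$. Its length is
less than $p+1\le2$. Consider a subinterval $[t_1-m,t_1]$. As $|p-t_1|\ge m-p$,
inequality~\eqref{eq:cs} with $z=p$ and $\kappa=\frac34$ yields
$d(t_1)\le\frac54-\frac34(m-p)$. By \eqref{eq:slope}, the integral of $\varphi$
over the subinterval is at most
\[
  m\bigl(d(t_1)+\tfrac m2-\tfrac98\bigr)
  \le m\bigl(\tfrac18+\tfrac{3p}4-\tfrac m4\bigr)
  \le\bigl(\tfrac18+\tfrac{3p}4\bigr)^2=\frac{w_e}2 .
\]

The interval $J$ is longer than any piece. It therefore consists of whole inner
pieces and at most two subintervals of the kinds just considered. The former
contribute at most $0$, and the latter at most $w_e/2$ each.\qed
\end{proof}

\subsection{Analysis of a Single Placement}

\begin{lemma}\label{lem:place}
Let $f$ be a front on $[0,1]$, let $0<r\le\frac12$ and $e\in[0,\frac13]$. Then a
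circle of radius $r$ has a position above $f$ and between the walls with
\[
  \mathrm{top}\le A(f)+\bigl(\tfrac{17}8+e\bigr)r+w_e\,r^2
  \qquad\text{and}\qquad
  \mathrm{cost}\le\bigl(\tfrac{19}3+w_e\bigr)r^2 .
\]
\end{lemma}

\begin{proof}
Scale all lengths by $L:=1/r$, and let $p:=1-e$. Among the unit circles above $f$
with center in $[p,L-p]\times\mathbb R$, choose a lowest one, with center
$(x_0,y_0)$. It exists, because these centers form a nonempty closed set that is
bounded below. Lemma~\ref{lem:front} applies to every $y<y_0$. Letting $y\to y_0$
shows
\begin{equation}\label{eq:gap}
  \int_J\bigl(y_0-\tfrac98-f\bigr)\le w_e
  \quad\text{for all intervals $J\subseteq[0,L]$ of length at least $2$.}
\end{equation}

\emph{The position.} If the circle crosses a wall, we push it inwards and upwards
at an angle of $45^\circ$. That is, we let $x$ be the point of $[1,L-1]$ nearest
to $x_0$, and set $\delta:=|x-x_0|\le e$ and $y:=y_0+\delta$. The circle centered
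at $(x,y)$ lies between the walls, and it is still above $f$. To see this for
$\delta>0$, assume by symmetry that $x_0<1=x$. For $0<t<2$, the point
$t':=\max(t-\delta,0)$ satisfies $|t-t'|\le\delta$ and $|t'-x_0|\le|t-x|$, so
\[
  f(t)\le f(t')+\delta\le y-\sqrt{1-(t'-x_0)^2}\le y-\sqrt{1-(t-x)^2}.
\]

\emph{The top.} Inequality~\eqref{eq:gap} for $J=[0,L]$ gives
\[
  y+1\le y_0+e+1\le\frac1L\int_0^Lf+\frac{17}8+e+\frac{w_e}L .
\]
Scaling back by the factor $r$ yields the first claim.

\emph{The cost.} Let $h$ be the roof of the circle, and let
$J:=\{t\in[0,L]:h(t)\ge f(t)\}$. On $[x-1,x+1]$ we have $f\le y\le h$. Outside of
this interval, $h$ falls off with slope $1$, so $h-f$ does not increase as we move
away from $x$. Hence $J$ is an interval of length at least $2$.
By~\eqref{eq:gap}, the cost is
\[
  \int_J(h-f)\le\int_J\bigl(h-y_0+\tfrac98\bigr)+w_e\le T+w_e ,
\]
where $T$ is the area of the region between the walls that lies below $h$ and
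above height $y_0-\frac98$.

This region lies in the right isosceles triangle with apex $(x,y+\sqrt2)$, height
$H:=\sqrt2+\frac98+\delta$ and area $H^2$. If $\delta=0$, then $H^2<2.54^2<6.501$.
If $\delta>0$, then a wall at distance $1$ from the apex cuts off a corner of area
$\frac12(H-1)^2$. As $H<2.873$, the rest has area $\frac12(H^2+2H-1)<6.501$. In
both cases, the flat part of the roof also removes a tip of area
$(\sqrt2-1)^2>0.171$. Thus $T<6.33<\frac{19}3$, and scaling back yields the second
claim.\qed
\end{proof}

We use only the values $e=\frac13$ and $e=0$, and call the resulting positions
$P_1$ and $P_2$. The first has the better bound on the cost, and the second has
the better bound on the top for small $r$:
\begin{align*}
  P_1:&\quad \mathrm{top}\le A(f)+\tfrac{59}{24}r+\tfrac{25}{32}r^2,
     &\mathrm{cost}&\le c_1r^2, & c_1&:=\tfrac{19}3+\tfrac{25}{32}<7.1146,\\
  P_2:&\quad \mathrm{top}\le A(f)+\tfrac{17}{8}r+\tfrac{49}{32}r^2,
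     &\mathrm{cost}&\le c_2r^2, & c_2&:=\tfrac{19}3+\tfrac{49}{32}<7.8646.
\end{align*}
If the top of $P_i$ is at most $b$, then $P_i$ is feasible, so FP packs the circle
at a cost of at most $c_ir^2$.

\subsection{Analysis of Packing Circles into a Rectangle}

From now on, $r$ is the radius of the current circle and $f$ is the front at its
arrival. By $S$ we denote the sum of the squared radii of all circles received so
far, \emph{including} the current one. If every earlier circle cost at most $c_1$
times its squared radius, then $A(f)\le c_1(S-r^2)$. In that case, the inequality
$\alpha r-\beta r^2\le\alpha^2/(4\beta)$ for $\beta>0$ gives
\begin{equation}\label{eq:top}
  \mathrm{top}(P_1)\le c_1S+\tfrac{59}{24}r-\tfrac{19}3r^2
  \le c_1S+\tfrac{3481}{14592}<c_1S+0.2386 .
\end{equation}

\medskip\noindent\textbf{Theorem~\ref{thm:rectangle}.}
\emph{For $b\ge1$, circles of total area at most $\min(0.4415\,b-0.1054,\ \pi/4)$
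can always be packed online into a $1\times b$ rectangle. For $b\ge2.02$, this
bound is best possible.}

\begin{proof}
All radii are at most $\frac12$. Since $c_1/\pi<2.2647$, we always have
\[
  c_1S\le2.2647\,(0.4415\,b-0.1054)<b-0.2386 .
\]
By \eqref{eq:top} and induction, $P_1$ is feasible for every circle, and FP packs
the circle at a cost of at most $c_1r^2$. For $b\ge2.02$, the area bound equals
$\pi/4$. As noted in~\cite{FHS}, this cannot be improved, because a single circle
of larger area does not fit between the walls.\qed
\end{proof}

\subsection{Analysis of Packing Circles into the Unit Square}

For $b=1$, we compare FP with $P_1$ while $S\le0.107$, and with $P_2$ afterwards.

\medskip\noindent\textbf{Theorem~\ref{thm:square}.}
\emph{Circles of total area at most $0.112\,\pi=0.35185\ldots$ can always be
packed online into the unit square.}

\begin{proof}
We always have $S\le0.112$, and hence $r<\frac12$. We show by induction that FP
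packs the current circle, at a cost of at most $c_1r^2$ if $S\le0.107$ and of at
most $c_2r^2$ otherwise.

\emph{Case 1: $S\le0.107$.} By \eqref{eq:top}, we have
$\mathrm{top}(P_1)<0.7613+0.2386<1$.

\emph{Case 2: $S-r^2\le0.107<S$.} All earlier circles fell under Case~1, so
$A(f)\le c_1(0.112-r^2)$. Therefore,
\[
  \mathrm{top}(P_2)\le0.112\,c_1+\tfrac{17}8r-\tfrac{67}{12}r^2
  \le0.112\,c_1+\tfrac{867}{4288}<0.7969+0.2022<1 .
\]

\emph{Case 3: $S-r^2>0.107$.} Then $r^2<0.005$, so $r<0.071$. Moreover,
$A(f)\le c_2(0.112-r^2)$. Since $\frac{17}8r-\frac{19}3r^2$ increases on
$[0,0.071]$, we get
\[
  \mathrm{top}(P_2)\le0.112\,c_2+\tfrac{17}8r-\tfrac{19}3r^2<0.8809+0.1190<1 .
\]

In each case the position under consideration is feasible, which completes the
induction.\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

One greedy rule packs every online sequence of circles of total area at most
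$0.112\,\pi$ into the unit square, and it is worst-case optimal for $1\times b$
rectangles with $b\ge2.02$. Size classes are not needed, because the slope bound
on the front is invariant under scaling. For inputs in which all radii are at
least $0.026623$, the larger value $0.375898$ is given in~\cite[Theorem~3]{FHS}.
We make no use of a lower bound on the radii and do not recover that separate
result. The online critical density for the square remains open; it lies between
$0.112\,\pi$ and the offline value $\pi/(3+2\sqrt2)$.

\end{document}
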